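\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newtheorem{no}{\textbf{Note}}
\newtheorem{rem}{\textbf{Remark}}
\newtheorem{exa}{\textbf{Example}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\pagestyle{plain}
\mainmatter

\title{On Secrecy Capacity of Regenerating Codes under Functional Repair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study the secrecy capacity of a distributed storage system under functional repair, where an eavesdropper sees everything downloaded by any $\ell$ nodes during the life of the system. Pawar, El Rouayheb and Ramchandran posed this problem, and its answer has been known when a node can store all that it downloads. First, we derive new upper bounds by averaging a bound on leaked repair data over random sequences of failures. They hold for nonlinear, randomized and history-dependent codes. Second, we determine the capacity exactly for $\ell=1$ and for $\ell=k-1$, for all parameters $\{n,k,d,\alpha,\beta\}$. Finally, for the remaining values of $\ell$, we determine the loss of capacity caused by the eavesdropper up to a factor $1-O(\sqrt{\ell/d})$, and the capacity itself up to a factor $3$.

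{\bf Key Words: } Functional Repair, Repair Data, Secrecy Capacity, Random Failures.
\end{abstract}

\section{INTRODUCTION}

A distributed storage system spreads a file over unreliable nodes and keeps it available by replacing those that fail. Every replacement moves data across the network. An intruder at the new node sees all of this data, which is usually more than the node finally stores. We ask how large a file can be hidden from such an intruder when the new node is free to store whatever is useful.

\subsection{Regenerating Codes.}

In a regenerating code \cite{Dimakis}, each of $n$ nodes stores $\alpha$ symbols and any $k$ nodes determine the file. A failed node is replaced by a newcomer, which downloads $\beta$ symbols from each of any $d$ helpers. Under \emph{exact} repair the newcomer must reproduce the lost content. Under \emph{functional} repair it only has to keep the system working. Without secrecy, the largest file size under functional repair is \cite{Dimakis,Wu}
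\begin{equation}\label{cut}
B(\alpha,\beta)=\sum_{i=0}^{k-1}\min\{\alpha,(d-i)\beta\}.
\end{equation}
Exact repair is strictly more demanding in general, and its tradeoff for $d=k$ was recently determined by Tian \cite{Tian}. Throughout, we write $r=d-k+1$. The minimum storage regenerating (MSR) point is $\alpha=r\beta$, and the minimum bandwidth regenerating (MBR) point is $\alpha=d\beta$.

\subsection{Secure Regenerating Codes.}

In the model of Pawar et al.\ \cite{Pawar}, repair is functional. A passive eavesdropper chooses $\ell<k$ of the nodes that ever join the system and observes their downloads. The secrecy capacity $C_\ell$ is the largest size of a file about which she learns nothing.

{\bf Related work:} Pawar et al.\ proved that
\begin{equation}\label{pawar}
C_\ell\leq\sum_{i=\ell}^{k-1}\min\{\alpha,(d-i)\beta\}.
\end{equation}
They showed equality for $\alpha\geq d\beta$ and $d=n-1$, and left the general case open. Shah et al.\ \cite{Shah} removed the condition $d=n-1$. To our knowledge, (\ref{pawar}) has remained the best general upper bound for functional repair.

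Later progress concerns exact repair or MSR codes. Rawat et al.\ \cite{Rawat} and Goparaju et al.\ \cite{Goparaju} bounded the secure file size of linear MSR codes by deducting, from the storage of each node, the data it sends to eavesdropped nodes. Huang, Parampalli and Xian \cite{Huang} treated this deduction by entropy alone. They showed that the joint entropy of the repair data is the same for every helper of an MSR code, and they bounded its increments from below by what the next repair must deliver. Tandon et al.\ \cite{Tandon}, Shao et al.\ \cite{Shao} and Ye et al.\ \cite{Ye} found the whole secure exact-repair tradeoff for small systems and for large $\ell$.

These arguments use either the rigidity of MSR codes or the fact that an exact-repair code can be symmetrized. A functional-repair code has no fixed set of repair messages to symmetrize. It may draw much data at one repair and little at the next, or treat young and old helpers differently.

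{\bf Contributions:} We carry the method of \cite{Huang} over to functional repair. Each repair message is counted in two ways. It reduces the useful storage of its sender if the newcomer is eavesdropped, and it carries useful information otherwise. We replace the equality between helpers in \cite{Huang} by an average over random failures, chosen so that the code cannot predict which role a message will play.

For $\ell=1$, independent failures make this average exact, and we obtain the capacity for all parameters. The bound (\ref{pawar}) turns out to be loose whenever $\alpha<d\beta$. We also obtain the capacity for $\ell=k-1$, so all systems with $k\leq3$ are settled. For $2\leq\ell\leq k-2$ we do not find the exact value, but our bounds are asymptotically tight when $\ell/d$ tends to $0$ or to $1$. Table \ref{tab} compares the results.

The novelty lies in the upper bounds. The matching codes are standard: we use the codes of \cite{Shah}, and generic linear repair as in \cite{Dimakis,Wu} combined with secure network coding \cite{Cai}. Two related averaging ideas also deserve credit. Ernvall et al.\ \cite{Ernvall} averaged over permutations to handle unequal but fixed download sizes, and Luby \cite{Luby} used random failures to prove asymptotic bounds on repair traffic without secrecy.

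\begin{table}[ht]
\centering
\caption{Secrecy Capacity under Functional Repair. Here $R(\lambda)=\max_{0\leq b\leq\beta}\{B(\alpha,b)-\lambda b\}$ and $E_\ell=\sum_{i=\ell}^{k-1}(d-i)$.}\label{tab}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|}
\hline
Citation & Corresponding Results\\ \hline
Pawar et al.\ \cite{Pawar} & bound (\ref{pawar}), tight for $\alpha\geq d\beta$ and $d=n-1$\\ \hline
Shah et al.\ \cite{Shah} & $C_\ell\geq E_\ell\min\{\alpha/d,\beta\}$, tight for $\alpha\geq d\beta$\\ \hline
 & $C_1=R(d)$ and $C_{k-1}=r\min\{\alpha/d,\beta\}$\\
This paper & $R(\ell d)\leq C_\ell\leq R\big(\ell d(1-O(\sqrt{\ell/d}))\big)$\\
 & $C_\ell\leq\min\{3,\frac{d}{\ell+1}\}\,E_\ell\min\{\alpha/d,\beta\}$\\ \hline
\end{tabular}
\end{table}

{\bf Organization:} Section 2 sets up the model and proves a bound for one fixed sequence of failures. Section 3 averages over three kinds of random sequences. Section 4 gives the codes and the results on capacity. Section 5 is the conclusion.

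\section{PRELIMINARIES}

This section fixes the model and the notation, recalls two algebraic facts, and proves the inequality on which the later bounds rest.

\subsection{System Model}

Let $1\leq\ell<k\leq d<n$ and $\alpha,\beta>0$. The system has \emph{positions} $[n]=\{1,\ldots,n\}$. At each time $t\geq1$ the node in position $f_t$ fails, and a newcomer is built there from a set $H_t\subseteq[n]\setminus\{f_t\}$ of $d$ helpers. The sequence of pairs $(f_t,H_t)$ is the \emph{history}. It is public, and all entropies are computed for a fixed history. We use the following finite random variables.

$\blacksquare$ (1). $M$ is the secret file and $W_g^t$ is the content of position $g$ after $t$ repairs. The joint distribution of $(M,W_1^0,\ldots,W_n^0)$ is arbitrary.

$\blacksquare$ (2). $S_g^t$ is the message of helper $g\in H_t$. It is computed from $W_g^{t-1}$ and fresh independent randomness. We put $S^t=(S_g^t)_{g\in H_t}$.

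$\blacksquare$ (3). $W_{f_t}^t$ is computed from $S^t$ and fresh independent randomness. The other contents do not change.

$\blacksquare$ (4). $V^t=(S^t,W_{f_t}^t)$ is the \emph{view} of the node born at time $t$. The view of an initial node is its content.

The rules used at time $t$ may depend on the whole history up to time $t$, but not on later failures. The code may choose the base of logarithms, that is, the size of a symbol.

\vspace{0.2cm}
$\blacktriangleright$\emph{\textbf{Eavesdropper Model:}} The eavesdropper obtains the views of any $\ell$ nodes, which need not be alive at the same time. As in \cite{Pawar}, every newcomer counts as a new node.

\begin{definition}(Secrecy Capacity):
A code is secure with horizon $T$ if the following hold for every history of length at most $T$. Each content has entropy at most $\alpha$ and each message has entropy at most $\beta$. The contents of any $k$ nodes alive together determine $M$. The views of any $\ell$ nodes are jointly independent of $M$. We put $C_\ell=\inf_T\sup H(M)$, where the supremum is over secure codes with horizon $T$.
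\end{definition}

\begin{no}
Upper bounds on $C_\ell$ also apply to a single code that must work forever. Moreover, a code restricted to $d+1$ positions is again a secure code. In all proofs of upper bounds we therefore take $n=d+1$, so that a history is just a sequence $f_1,f_2,\ldots$.
\end{no}

\subsection{Notation}

We write $z^+=\max\{z,0\}$, and we omit the time index of a content when the node is clear. For $b,\lambda\geq0$ let
\begin{equation}\label{defs}
\left\{\begin{aligned}
&\Psi_\ell(b)=\sum_{i=\ell}^{k-1}\min\{\alpha-\ell b,(d-i)b\},\\
&R(\lambda)=\max_{0\leq b\leq\beta}\{B(\alpha,b)-\lambda b\},\\
&E_\ell=\sum_{i=\ell}^{k-1}(d-i)=\tfrac12(k-\ell)(d-\ell+r).
\end{aligned}\right.
\end{equation}
Since $B(\alpha,b)=k\alpha$ for $b\geq\alpha/r$, the maximum in $R(\lambda)$ is attained at some $b\leq\alpha/r$. Since $(d-i)b$ is nonincreasing in $i$,
\begin{equation}\label{lines}
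\Psi_\ell(b)=\min_{0\leq j\leq k-\ell}\{j\alpha+\nu_jb\},\qquad\text{where}\quad \nu_j=\sum_{i=j+\ell}^{k-1}(d-i)-j\ell .
\end{equation}
For each $b$, this minimum is attained by one index or by two consecutive indices. Shifting the index in (\ref{defs}) by $\ell$ gives
\[
\Psi_\ell(b)=B(\alpha,b)-\ell(k-\ell)b-\sum_{i=k-\ell}^{k-1}\min\{\alpha,(d-i)b\}.
\]
When $b\leq\alpha/r$, each term of the last sum is at least $rb$, and the final one equals $rb$. Hence
\begin{equation}\label{compare}
\Psi_\ell(b)\leq B(\alpha,b)-\ell(d-\ell+1)b\qquad(b\leq\alpha/r),
\end{equation}
with equality for $\ell=1$.

\subsection{Two Algebraic Facts}

The first fact is Rado's theorem \cite{Rado} in its defect form. For subspaces $U_0,U_1,\ldots,U_d$ of a finite-dimensional vector space,
\begin{equation}\label{rado}
\max_{u_g\in U_g}\dim\big(U_0+\langle u_1,\ldots,u_d\rangle\big)=\min_{J\subseteq[d]}\Big\{\dim\Big(U_0+\sum_{g\in J}U_g\Big)+d-|J|\Big\}.
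\end{equation}
The second is that a nonzero polynomial over $\mathbb{F}_q$ of total degree less than $q$ takes a nonzero value. Both are used only in the construction of codes.

\subsection{A Universal Upper Bound}

Call a random variable $Y$ \emph{earlier than $t$} if it is a function of $M$, the initial contents and $V^1,\ldots,V^{t-1}$. For such $Y$ and $g\in H_t$, put
\[
\theta_g^t(Y)=I(W_g^{t-1};S_g^t\mid Y).
\]
For a deterministic helper this is $H(S_g^t\mid Y)$. It always lies in $[0,\beta]$, and it vanishes if $Y$ determines $W_g^{t-1}$.

\begin{lemma}\label{one}
Let $Y$ and $Y'$ be earlier than $t$. If $Y$ is a function of $Y'$, then $\theta_g^t(Y')\leq\theta_g^t(Y)$. Furthermore,
\begin{equation}
I(M;V^t\mid Y)\leq\sum_{g\in H_t}\theta_g^t(Y).
\end{equation}
\end{lemma}

\begin{proof}
The randomness of the helper is fresh, so $\theta_g^t(Y)=H(S_g^t\mid Y)-H(S_g^t\mid W_g^{t-1})$. This gives the first claim. Let $\Omega$ consist of all the data earlier than $t$. The messages are independent given $\Omega$, and the newcomer adds only fresh randomness. Hence
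\[
I(M;V^t\mid Y)\leq I(\Omega;S^t\mid Y)=H(S^t\mid Y)-\sum_gH(S_g^t\mid W_g^{t-1})\leq\sum_g\theta_g^t(Y).
\]
\qed
\end{proof}

\begin{lemma}\label{universal}
Fix a history and $k$ nodes alive at its end, and let $0\leq j\leq k-\ell$. Suppose that $k-j$ of these nodes were born at times $1\leq t_1<\cdots<t_{k-j}$, and that the other $j$ were born before $t_1$ and occupy the set of positions $G$. Put
\[
X_u=[n]\setminus\big(G\cup\{f_{t_1},\ldots,f_{t_u}\}\big),\qquad Y_u=(W_G,V^{t_1},\ldots,V^{t_{u-1}}).
\]
Then
\begin{equation}\label{univ}
H(M)\leq j\alpha-\sum_{g\in G}I(W_g;S_g^{t_1},\ldots,S_g^{t_\ell})+\sum_{u=\ell+1}^{k-j}\ \sum_{g\in X_u}\theta_g^{t_u}(Y_u).
\end{equation}
\end{lemma}

\begin{proof}
Let $Z=(V^{t_1},\ldots,V^{t_\ell})$. By secrecy, reconstruction and the chain rule,
\begin{align*}
H(M)&=H(M\mid Z)=I(M;W_G,V^{t_{\ell+1}},\ldots,V^{t_{k-j}}\mid Z)\\
&\leq\sum_{g\in G}H(W_g\mid Z)+\sum_{u=\ell+1}^{k-j}I(M;V^{t_u}\mid Y_u).
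\end{align*}
Each node in $G$ was a helper at times $t_1,\ldots,t_\ell$, so $H(W_g\mid Z)\leq\alpha-I(W_g;S_g^{t_1},\ldots,S_g^{t_\ell})$. Now apply Lemma \ref{one} to each term of the second sum. A helper outside $X_u$ is one of our $k$ nodes, born before $t_u$. Its content is part of $Y_u$, so it contributes zero.
\qed
\end{proof}

\begin{rem}
Dropping the negative term and bounding each $\theta$ by $\beta$ gives (\ref{pawar}). The case $j=k-\ell$ is the deduction used for MSR codes in \cite{Rawat,Goparaju,Huang}. The difficulty under functional repair is that the negative and the positive terms of (\ref{univ}) involve different messages. Along one history the former may be small while the latter are large.
\end{rem}

\section{DATA SECRECY FOR GENERAL FUNCTIONAL-REPAIR CODES}

We now choose the history at random. Information quantities become functions of the history, and $\E$ denotes the average over our random choices. Constants implied by $O(\cdot)$ in this section depend only on $k,d,\alpha,\beta$.

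\subsection{Independent Failures}

Fix a secure code with horizon $T$. Let $(f_t)_{t\in\mathbb{Z}}$ be independent and uniform on $[n]$, and run the code on $f_1,\ldots,f_T$. The failures at times $t\leq0$ serve only to simplify notation. Put $b_g^s=I(W_g^{s-1};S_g^s)$ for $1\leq s\leq T$ and $g\neq f_s$, and $b_g^s=0$ otherwise. Then $b_g^s$ depends only on $f_1,\ldots,f_s$. Define
\[
\bar b^{\,s}=\frac1d\,\E\sum_gb_g^s,\qquad \bar b=\frac1T\sum_{s=1}^T\bar b^{\,s}\in[0,\beta].
\]
Let $K$ be a uniform $k$-subset of $[n]$, independent of the failures. For a time $t$, let $\tau_0(t)<\cdots<\tau_{k-1}(t)$ be the times of the last failures, up to time $t$, of the positions in $K$. Let $A_m(t)=\{f_{\tau_0(t)},\ldots,f_{\tau_{m-1}(t)}\}$ be the $m$ oldest positions of $K$.

\begin{lemma}\label{average}
For each $0\leq m\leq k-1$ there is a number $b_m$ with $|b_m-\bar b|\leq n^2\beta/T$ such that
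\begin{equation}
\left\{\begin{aligned}
&\frac1T\sum_{t=1}^T\E\sum_{g\in A_m(t)}b_g^{\tau_m(t)}=m\,b_m,\\
&\frac1T\sum_{t=1}^T\E\sum_{g\notin A_m(t)}b_g^{\tau_m(t)}=(d-m)\,b_m.
\end{aligned}\right.
\end{equation}
\end{lemma}

\begin{proof}
Fix $s\leq t$ and condition on all failures up to time $s$. We have $\tau_m(t)=s$ precisely when $f_s$ lies in $K$ and is absent from $f_{s+1},\ldots,f_t$, and exactly $m$ other positions of $K$ are absent from that sequence. These $m$ positions then form $A_m(t)$.

The conditional law of $(K,f_{s+1},\ldots,f_t)$ does not depend on the past and is invariant under permutations of $[n]$. This has two consequences.

1. The conditional probability of $\tau_m(t)=s$ is a number $p_m(t-s)$ that depends only on $t-s$.

2. Given this event as well, $A_m(t)$ is a uniform $m$-subset of $[n]\setminus\{f_s\}$.

The numbers $b_g^s$ are fixed by the conditioning. Both identities therefore hold with
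\[
b_m=\frac1T\sum_{t=1}^T\sum_{s=1}^tp_m(t-s)\,\bar b^{\,s}=\frac1T\sum_{s=1}^T\bar b^{\,s}\sum_{u=0}^{T-s}p_m(u).
\]
Now $p_m$ is the distribution of $t-\tau_m(t)$. If this difference is at least $v$, some position has not failed in the last $v$ steps. Hence
\begin{equation}\label{tail}
\sum_{u\geq v}p_m(u)\leq n(1-1/n)^v.
\end{equation}
Summing over $v\geq1$ gives $0\leq\bar b-b_m\leq n^2\beta/T$.
\qed
\end{proof}

\begin{rem}
Lemma \ref{average} replaces the equality between helpers that is proved for MSR codes in \cite{Huang}. It assumes no symmetry of the code. The same number $\bar b$ measures the messages that leak and the messages that carry useful information.
\end{rem}

\begin{theorem}\label{upper1}
For all parameters, $C_1\leq\max_{0\leq b\leq\beta}\Psi_1(b)$.
\end{theorem}

\begin{proof}
Fix $0\leq j\leq k-1$ and $1\leq t\leq T$. If $\tau_0(t)\geq1$, apply Lemma \ref{universal} to the nodes in $K$ at time $t$, with $G=A_j(t)$. Lemma \ref{one} gives $\theta_g^s(Y)\leq b_g^s$, so
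\begin{equation}\label{path}
H(M)\leq j\alpha-\sum_{g\in A_j(t)}b_g^{\tau_j(t)}+\sum_{m=j+1}^{k-1}\ \sum_{g\notin A_m(t)}b_g^{\tau_m(t)}.
\end{equation}
If $\tau_0(t)\leq0$, then (\ref{path}) holds after adding $k(\alpha+\beta)$ to its right side, because $H(M)\leq k\alpha$. By (\ref{tail}), the expected number of such times $t$ is at most $n^2$. Averaging over $t$ and using Lemma \ref{average}, we get
\[
H(M)\leq j\alpha-j\bar b+\sum_{m=j+1}^{k-1}(d-m)\bar b+O(1/T).
\]
The number $\bar b$ does not depend on $j$. Minimizing over $j$ gives $H(M)\leq\Psi_1(\bar b)+O(1/T)$ by (\ref{lines}). Now let $T\to\infty$.
\qed
\end{proof}

\subsection{Failures with a Rest Period}

For $\ell\geq2$, the messages of one helper to different eavesdropped nodes may be dependent. As in \cite{Huang}, we must work with the increments of their joint entropy. To keep the conditioning under control, we let each position rest for a while after it fails. Put
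\begin{equation}\label{kappa}
\kappa=\min\big\{\sqrt{2\ell d},\ \ell d/r\big\}.
\end{equation}

\begin{lemma}\label{rest}
For every integer $0\leq j\leq k-\ell-1$ and every $\lambda\in[0,1]$,
\begin{equation}\label{restbound}
C_\ell\leq(j+\lambda)\alpha+\beta\big((1-\lambda)\nu_j+\lambda\nu_{j+1}+\ell\kappa\big)^+ .
\end{equation}
\end{lemma}

\begin{proof}
Put $c=k-j\geq\ell+1$, $p=n-c+1=j+r+1$, $x=1-1/p$ and $y=j+\lambda$. Start from distinct fictitious positions $f_{2-c},\ldots,f_0$. For $t\geq1$, choose $f_t$ uniformly among the $p$ positions other than $f_{t-c+1},\ldots,f_{t-1}$. Any $c$ consecutive failures are then distinct.

For a helper $g$ at time $t$, let $\theta_g^t=\theta_g^t(Y)$, where $Y$ consists of the messages sent by the same node at times $t-\ell+1,\ldots,t-1$. This number lies in $[0,\beta]$ and depends only on $f_1,\ldots,f_t$. The proof has three steps.

1. \emph{One window.} Fix a starting time $s$. Independently of the failures, let the window length $c'$ be $c$ with probability $1-\lambda$ and $c-1$ with probability $\lambda$. Let $G$ be a uniform set of $k-c'$ positions other than $f_s,\ldots,f_{s+c'-1}$, so that $\E|G|=y$. Lemma \ref{universal} with $t_u=s+u-1$ gives
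\begin{equation}\label{window}
H(M)\leq|G|\alpha+\sum_{m=0}^{c'-1}\ \sum_{g\notin\{f_s,\ldots,f_{s+m}\}}\big(\mathbf{1}[m\geq\ell]-\mathbf{1}[g\in G]\big)\,\theta_g^{s+m}.
\end{equation}
Indeed, expand the negative term of (\ref{univ}) by the chain rule. Each increment is conditioned on a subset of the messages that define $\theta_g^{s+m}$, whereas in the positive term $Y_u$ contains all of these messages. Lemma \ref{one} applies in both cases.

2. \emph{The weight of a message.} Sum (\ref{window}) over $1\leq s\leq T-c+1$. Fix a time $t$ with $c\leq t\leq T-c+1$ and condition on $f_1,\ldots,f_t$. The \emph{age} $l$ of a helper $g$ is the time since the last failure of its position, capped at $c$. There is one helper of each age $1,\ldots,c-1$, and $p-1$ helpers have age $c$. The term $\theta_g^t$ occurs in the window starting at $t-m$ only if $m<l$. Put $l'=\min\{l,c-1\}$.

First let $m<l'$. Position $g$ may fail at time $t+i$ only if $l+i\geq c$. Among the first $c-1$ times of the window, it therefore has $l'-1-m$ remaining chances to fail. It survives all of them with probability $x^{l'-1-m}$. After these $c-1$ times, each of the $p$ positions that have not failed in the window lies in $G$ with probability $y/p$. The total expected coefficient of $\theta_g^t$ from these windows is thus
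\begin{equation}
w(l')=\sum_{m=0}^{l'-1}\Big(\mathbf{1}[m\geq\ell]-\frac yp\,x^{l'-1-m}\Big)=(l'-\ell)^+-y(1-x^{l'}).
\end{equation}
The remaining case $m=c-1$ concerns only helpers of age $c$. It adds a nonnegative amount, since $c-1\geq\ell$. So a helper of age $l<c$ has weight $w(l)$, and the helpers of age $c$ have a common weight $w^*\geq w(c-1)$.

For a fixed $m$, the coefficients in (\ref{window}) add up to $-|G|$ if $m<\ell$ and to $d-m-|G|$ otherwise. Hence the $d$ weights add up to $(1-\lambda)\nu_j+\lambda\nu_{j+1}$. The times $t$ near the two ends contribute $O(1)$ in total. Dividing by $T$ and letting $T\to\infty$, we obtain
\begin{equation}\label{positive}
C_\ell\leq y\alpha+\beta\cdot(\text{the sum of the positive weights}).
\end{equation}

3. \emph{The negative weights.} The function $w$ is convex and $w(0)=0$. If $w^*<0$, then $w(c-1)<0$, so no weight is positive and (\ref{restbound}) follows.

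Suppose that $w^*\geq0$, and let $1\leq l\leq c-1$. From $y\leq p-r$, $1-x^l\leq l/p$ and $p\leq d$ we get $l-y(1-x^l)\geq lr/d$. We also have $x^l\geq e^{-l/(p-1)}$, and $1-e^{-z}\leq2z/(2+z)$ for $z\geq0$. Since $y\leq p-1$ and $p-1+l\leq d$,
\[
l-y(1-x^l)\geq l-\frac{2l(p-1)}{2(p-1)+l}=\frac{l^2}{2(p-1)+l}\geq\frac{l^2}{2d}.
\]
Thus $w(l)\geq\max\{lr/d,\,l^2/(2d)\}-\ell$. At most $\kappa$ weights are negative, and each is at least $-\ell$. The positive weights therefore add up to at most $(1-\lambda)\nu_j+\lambda\nu_{j+1}+\ell\kappa$, and (\ref{positive}) gives (\ref{restbound}).
\qed
\end{proof}

\begin{theorem}\label{upper2}
For all parameters, $C_\ell\leq\max_{0\leq b\leq\beta}\{\Psi_\ell(b)+\ell\kappa b\}$.
\end{theorem}

\begin{proof}
Let $b^*$ maximize the concave function $\Psi_\ell(b)+\ell\kappa b$ on $[0,\beta]$. By (\ref{lines}), it has a supporting line at $b^*$ of the form $(j+\lambda)\alpha+\sigma b$, where $\sigma=(1-\lambda)\nu_j+\lambda\nu_{j+1}+\ell\kappa$. By optimality, we may choose this line with $\sigma=0$ if $0<b^*<\beta$, with $\sigma\geq0$ if $b^*=\beta$, and with $\sigma\leq0$ if $b^*=0$. In each case $\beta\sigma^+=\sigma b^*$, and Lemma \ref{rest} gives the claim.
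\qed
\end{proof}

\subsection{Failures without Repetition}

When $\ell$ is large, one short run of failures is enough.

\begin{theorem}\label{upper3}
For all parameters, $C_\ell\leq E_\ell\,\alpha/(\ell+1)$. Furthermore, $C_{k-1}\leq r\alpha/d$.
\end{theorem}

\begin{proof}
Let $(f_1,\ldots,f_n)$ be a uniform ordering of the positions, and run the code on $f_1,\ldots,f_k$. For $t\leq k$ and $v>t$, put
\[
\vartheta_t=\E\,I(W_g^0;S_g^t\mid S_g^1,\ldots,S_g^{t-1}),\qquad g=f_v.
\]
This does not depend on $v$, because $f_v$ is uniform among the unused positions given $f_1,\ldots,f_t$. Taking $v=n$, the chain rule gives $\sum_{t=1}^k\vartheta_t\leq\alpha$.

Fix $0\leq h\leq\ell$. Eavesdrop on the first $h$ newcomers and on the initial nodes in the last $\ell-h$ positions of the ordering. These nodes and the next $k-\ell$ newcomers are $k$ nodes alive together. Apply the chain rule and Lemma \ref{one} to the views of these $k-\ell$ newcomers, given the eavesdropped views. At time $t=h+i+1$ all earlier messages are known, and the only helpers whose contents are not given are $f_{t+1},\ldots,f_{n-\ell+h}$. There are $d-\ell-i$ of them, so
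\begin{equation}\label{run}
H(M)\leq\sum_{i=0}^{k-\ell-1}(d-\ell-i)\,\vartheta_{h+i+1}.
\end{equation}
Summing over $h=0,\ldots,\ell$ gives $(\ell+1)H(M)\leq E_\ell\,\alpha$.

If $\ell=k-1$, then (\ref{run}) says that $\vartheta_t\geq H(M)/r$ for every $t\leq k$. Lemma \ref{universal} with $G=\{f_n\}$ and $t_u=u$ gives
\[
H(M)\leq\alpha-\sum_{t=1}^{k-1}\vartheta_t\leq\alpha-\frac{k-1}{r}H(M).
\]
Since $r+k-1=d$, this is the second claim.
\qed
\end{proof}

\section{SECRECY CAPACITY UNDER FUNCTIONAL REPAIR}

We now match the bounds of Section 3 with codes. The results fall into two categories, according to whether the match is exact. Two families of codes are needed.

The first is due to Shah et al.\ \cite{Shah}. For all $n,k,d,\ell$ there is an exact-repair code with $(\alpha,\beta)=(d,1)$ that stores $E_\ell$ symbols and is secure against the contents and downloads of any $\ell$ nodes. It works for an unbounded number of repairs. Hence
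\begin{equation}\label{mbr}
C_\ell\geq E_\ell\min\{\alpha/d,\beta\}.
\end{equation}
The second family comes from generic linear repair \cite{Dimakis,Wu} and secure network coding \cite{Cai}. We include a proof, since we want a single code for all horizons when $\ell=1$.

\begin{lemma}\label{codes}
For all parameters, $C_\ell\geq R(\ell d)$. For $\ell=1$, the codes can be chosen independently of the horizon.
\end{lemma}

\begin{proof}
Let $a$ be an integer with $r\leq a\leq d$, and put $N=B(a,1)$. Note that $N\geq kr\geq d$. We construct a code with storage $a$ and message size $1$ that hides $(N-\ell d)^+$ symbols. This is enough. Indeed, $B(\alpha,b)$ is linear on each cone $ab\leq\alpha\leq(a+1)b$ and does not depend on $\alpha$ for $\alpha\geq db$. So independent copies of these codes, placed side by side, attain $B(\alpha,b)-\ell db$ in the limit for every $b\leq\min\{\beta,\alpha/r\}$.

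Draw a uniform vector in $\mathbb{F}_q^N$, and let $L$ be the space of linear functionals of this vector. Node $g$ stores the values of $a$ functionals, which span a subspace $U_g\subseteq L$. Each helper sends the value of one $u_g\in U_g$, and the newcomer stores $a$ linear combinations of the messages. Write $U_A=\sum_{g\in A}U_g$ and
\[
\phi(m)=\sum_{i=0}^{\min\{m,k\}-1}\min\{a,d-i\}.
\]
Let $Z\subseteq L$ be a subspace of codimension $v$, and put $\phi_v(m)=\min\{\phi(m),v\}$. Call the state \emph{$Z$-good} if the image of $U_A$ in $L/Z$ has dimension at least $\phi_v(|A|)$ for all $A\subseteq[n]$. In a $\{0\}$-good state, any $k$ nodes span $L$.

1. \emph{One repair.} Consider a $Z$-good state, and measure dimensions in $L/Z$. Let $A$ be a set of $m$ surviving nodes and $J$ a set of helpers. If $J\not\subseteq A$, then $\dim U_{A\cup J}\geq\phi_v(m+1)$. If $J\subseteq A$, then
\[
\dim U_{A\cup J}+d-|J|\geq\phi_v(m)+(d-m)^+\geq\phi_v(m+1).
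\]
By (\ref{rado}), the messages can be chosen so that, together with $U_A$, they span dimension at least $\phi_v(m+1)$. Since $\phi_v(m+1)\leq\phi_v(m)+a$, the newcomer can reach this dimension with its $a$ combinations. So each condition for the new state to be $Z$-good can be met separately.

If $v=d$, then $\phi_v(m)\geq m$ for all $m\leq d$. By (\ref{rado}), the $d$ messages can then also be chosen to span $L/Z$.

Each of these conditions is ensured by the nonvanishing of a minor, which is a nonzero polynomial of degree at most $2N$ in the coding coefficients. Hence, for $q>2N(2^{n+1}+1)$, all the conditions for $\{0\}$ and for one further subspace $Z$ can be met at once. The same argument gives a good initial state, because $am\geq\phi(m)$.

2. \emph{The case $\ell=1$.} Fix $Z$ of codimension $d$, and let $M$ consist of the values of the functionals in $Z$. By step 1, the state can be kept $\{0\}$-good and $Z$-good forever, with every download spanning $L/Z$. A download spans at most $d$ dimensions, so its span meets $Z$ trivially. The same holds for an initial node, whose image in $L/Z$ has dimension $a$. Every view is therefore independent of $M$, and $H(M)=N-d$.

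3. \emph{General $\ell$.} Fix the horizon $T$, assume $N>\ell d$, and keep the state $\{0\}$-good along every history. The views of $\ell$ nodes span at most $\ell d$ dimensions. The number of subspaces that arise in this way is bounded independently of $q$. For large $q$, some $Z$ of dimension $N-\ell d$ meets all of them trivially. We take the values of its functionals as $M$.
\qed
\end{proof}

\subsection{Category 1: Exact Secrecy Capacity}

\subsubsection{4.1.1 One eavesdropped node.}

\begin{theorem}\label{main}
Let $a^*$ be the smallest integer $a\geq r$ with $r+(r+1)+\cdots+a\geq d$, and put $b^*=\min\{\beta,\alpha/a^*\}$. For all $\{n,k,d,\alpha,\beta\}$ with $k\geq2$,
\begin{equation}\label{capacity}
C_1=R(d)=\sum_{i=1}^{k-1}\min\{\alpha-b^*,(d-i)b^*\}.
\end{equation}
\end{theorem}

\begin{proof}
By (\ref{lines}), the slope of $\Psi_1$ on $[\alpha/(a+1),\alpha/a]$ is
\[
\nu_{d-a}=r+(r+1)+\cdots+a-d\qquad(r\leq a\leq d).
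\]
The slope for $a=d$ extends down to $b=0$, and the slope for $a=r$ extends to all larger $b$. So $b^*$ maximizes $\Psi_1$ on $[0,\beta]$. Since $b^*\leq\alpha/r$, Theorem \ref{upper1}, the equality in (\ref{compare}) and Lemma \ref{codes} give
\[
C_1\leq\Psi_1(b^*)=B(\alpha,b^*)-db^*\leq R(d)\leq C_1 .
\]
\qed
\end{proof}

\begin{corollary}
For $\ell=1$, the bound (\ref{pawar}) is tight if and only if $\alpha\geq d\beta$.
\end{corollary}

\begin{proof}
If $\alpha\geq d\beta$, both sides equal $E_1\beta$. Otherwise, the first term of (\ref{capacity}) is at most $(d-1)\alpha/d$, which is less than $\min\{\alpha,(d-1)\beta\}$. No other term exceeds its counterpart in (\ref{pawar}).
\qed
\end{proof}

\begin{rem}
Theorem \ref{main} says that one eavesdropped node costs exactly one download. It also says that bandwidth beyond $\alpha/a^*$ per helper is useless. The proof of Theorem \ref{upper1} needs only $\bar b\leq\beta$ and bounded messages. So the capacity is the same if a total budget of $d\beta$ may be divided among the helpers in any way, depending on the history.
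\end{rem}

\begin{exa}
Take $(n,k,d)=(5,4,4)$ and $(\alpha,\beta)=(3,1)$. The bound (\ref{pawar}) is $6$, while Theorem \ref{main} gives $C_1=5$. Under exact repair, the codes of \cite{Shah} are optimal for this system \cite{Ye} and store $4.5$ symbols. Thus functional repair can be strictly better than exact repair in this eavesdropper model.
\end{exa}

\subsubsection{4.1.2 The largest number of eavesdropped nodes.}

\begin{theorem}\label{last}
For all parameters, $C_{k-1}=r\min\{\alpha/d,\beta\}$.
\end{theorem}

\begin{proof}
We have $E_{k-1}=r$. The upper bounds are (\ref{pawar}) and Theorem \ref{upper3}, and the lower bound is (\ref{mbr}).
\qed
\end{proof}

\begin{rem}
This value was known for exact repair \cite{Tandon,Shao}. Theorem \ref{last} shows that functional repair gains nothing at this end of the range.
\end{rem}

\subsection{Category 2: Approximate Secrecy Capacity}

\subsubsection{4.2.1 The situation when $\ell$ is small compared with $d$.}
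Here the informative quantity is the loss $B(\alpha,\beta)-C_\ell$ caused by the eavesdropper.

\begin{theorem}\label{small}
Let $\varepsilon=(\ell-1+\kappa)/d$, so that $\varepsilon<\ell/d+\sqrt{2\ell/d}$. If $\varepsilon\leq1$, then
\begin{equation}\label{sandwich}
R(\ell d)\leq C_\ell\leq R\big((1-\varepsilon)\ell d\big).
\end{equation}
Consequently, with $\Pi=B(\alpha,\beta)-R(\ell d)$,
\begin{equation}\label{loss}
(1-\varepsilon)\Pi\leq B(\alpha,\beta)-C_\ell\leq\Pi .
\end{equation}
\end{theorem}

\begin{proof}
The lower bound in (\ref{sandwich}) is Lemma \ref{codes}. For the upper bound, note that $(1-\varepsilon)d=d-\ell+1-\kappa$. There are two cases.

1. Let $\kappa\leq k-\ell$. For $b\geq\alpha/r$ we have $\Psi_\ell(b)=(k-\ell)(\alpha-\ell b)$, so $\Psi_\ell(b)+\ell\kappa b$ is nonincreasing there. The maximum in Theorem \ref{upper2} is thus attained at some $b\leq\alpha/r$, and (\ref{compare}) gives the claim.

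2. Let $\kappa>k-\ell$, so that $(1-\varepsilon)d<r$. Put $b=\min\{\beta,\alpha/r\}$. The right side of (\ref{pawar}) is at most $B(\alpha,b)-\ell rb$, which is at most $R((1-\varepsilon)\ell d)$.

Finally, $B(\alpha,\beta)-B(\alpha,b)\geq0$ for $b\leq\beta$. Hence
\[
B(\alpha,\beta)-R\big((1-\varepsilon)\ell d\big)=\min_{0\leq b\leq\beta}\{B(\alpha,\beta)-B(\alpha,b)+(1-\varepsilon)\ell db\}\geq(1-\varepsilon)\Pi,
\]
which proves (\ref{loss}).
\qed
\end{proof}

\begin{exa}
Let $k=d$ and $\alpha=\beta$. For integers $1\leq a\leq d$ we have $B(\alpha,\alpha/a)=(d-\frac{a-1}{2})\alpha$. When $\ell/d\to0$, the loss is therefore
\[
(1+o(1))\min_{a}\Big\{\frac{a-1}{2}+\frac{\ell d}{a}\Big\}\alpha=(1+o(1))\sqrt{2\ell d}\;\alpha .
\]
The bound (\ref{pawar}) accounts for a loss of only $\ell\alpha$.
\end{exa}

\subsubsection{4.2.2 The situation when $\ell$ is arbitrary.}

\begin{theorem}\label{any}
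For all parameters,
\begin{equation}
1\leq\frac{C_\ell}{E_\ell\min\{\alpha/d,\beta\}}\leq\min\Big\{3,\frac{d}{\ell+1}\Big\}.
\end{equation}
\end{theorem}

\begin{proof}
The lower bound is (\ref{mbr}). If $\beta\leq\alpha/d$, the ratio is $1$ by (\ref{pawar}). Otherwise Theorem \ref{upper3} bounds it by $d/(\ell+1)$. Also $C_\ell\leq(k-\ell)\alpha$ by (\ref{pawar}), which bounds the ratio by $2d/(d-\ell+r)$. The first bound is at most $3$ if $\ell\geq d/3$, and the second is at most $3$ if $\ell\leq d/3$.
\qed
\end{proof}

\begin{rem}
No constant factor follows from (\ref{pawar}) alone. For $k=d$, $\ell=d-1$ and $\alpha=\beta$, it exceeds the capacity by a factor $d$.
\end{rem}

\subsection{Putting Together}

The two categories give the following summary, in which no expression depends on $n$.

\begin{theorem}
For a system with parameters $\{n,k,d,\alpha,\beta\}$ under functional repair, and with $\varepsilon$ as in Theorem \ref{small},
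\begin{equation}
\left\{\begin{array}{ll}
C_\ell=R(d), &\quad\textrm{if } \ell=1;\\[2pt]
C_\ell=r\min\{\alpha/d,\beta\}, &\quad\textrm{if } \ell=k-1;\\[2pt]
R(\ell d)\leq C_\ell\leq R\big((1-\varepsilon)\ell d\big), &\quad\textrm{if } \varepsilon\leq1.
\end{array}\right.
\end{equation}
For every $\ell$, the lower bound (\ref{mbr}) is within a factor $\min\{3,d/(\ell+1)\}$ of $C_\ell$.
\end{theorem}

\subsection{Further Discussions}

For $2\leq\ell\leq k-2$, two things separate our bounds. One is the term $\ell\kappa$ in Theorem \ref{upper2}, which comes from the messages of young helpers. The other is that our converse eavesdrops on consecutive newcomers, whose downloads necessarily overlap, while Lemma \ref{codes} pays for $\ell$ unrelated downloads. Also, for $\ell\geq2$ the field size in Lemma \ref{codes} depends on the horizon. This suggests two questions.

\begin{question}
Does $C_\ell\leq\max_{0\leq b\leq\beta}\Psi_\ell(b)$ hold for all $\ell$? When is this value attained?
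\end{question}

\begin{question}
For $2\leq\ell\leq k-2$, can $C_\ell$ be approached by codes that work for an unbounded number of repairs?
\end{question}

\section{CONCLUSION}

We have studied how much data can be stored secretly when nodes are repaired functionally and some of their downloads are observed. The method of bounding the joint entropy of repair data, developed for MSR codes, extends to this setting once the failures are chosen at random. It gives the exact secrecy capacity for one eavesdropped node and for $k-1$ eavesdropped nodes, for all other parameters and without any assumption of linearity. Between these two values the exact capacity remains open. There, generic linear repair incurs an asymptotically optimal loss as $\ell/d\to0$, and secure MBR codes are always within a factor $3$ of capacity.

\end{document}
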